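\documentclass[11pt]{scrartcl}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bw}{\operatorname{bw}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}

\title{The Exact Threshold of \\ Spectral Graph Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boppana's spectral algorithm, which is equivalent to the semidefinite program of Feige and Kilian, either finds a bisection with a certificate of optimality or reports failure. We determine its threshold in the planted bisection model $\cG_n(p,q)$. Let $\mu=\frac n2\Pr(\Bin(\frac n2,p)\le\Bin(\frac n2,q))$. If $\mu\to0$, the algorithm certifies the planted bisection with high probability, even against a monotone adversary. By a theorem of Mossel, Neeman and Sly, no algorithm recovers the planted bisection under a weaker condition. If $\mu\to\infty$, then with high probability the algorithm certifies no bisection at all, planted or not, unless the bisection width is zero. This holds at all densities, including bounded degree, except for almost complete graphs, where it is false. For $\mu$ tending to a constant and superlogarithmic degrees we compute the limiting success probabilities. The probability of recovery is that of exhaustive search with $\mu$ replaced by $e\mu$.
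\end{abstract}

\section{Introduction}

A bisection of a graph $G$ on $n=2m$ vertices splits the vertices into two sets of size $m$. Its width is the number of edges between the two sets. Computing the smallest width $\bw(G)$ is NP-hard \cite{GJS}. Boppana \cite{Bop} introduced an efficiently computable eigenvalue bound $h(G)\le\bw(G)$, together with an algorithm that looks for a bisection of width $h(G)$. Such a bisection is provably optimal. If $h(G)<\bw(G)$, the algorithm has to fail.

The usual test case is the \emph{planted bisection model} $\cG_n(p,q)$, or stochastic block model, with $0<q=q(n)\le p=p(n)<1$. The vertices are split into two hidden parts of size $m$. Independently, a pair becomes an edge with probability $p$ if it lies inside a part, and with probability $q$ otherwise. In the \emph{semirandom model} \cite{FK}, an adversary may then make \emph{monotone changes}: it adds edges inside the parts and deletes edges between them. An event holds with high probability (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

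Schuster and Li\'skiewicz \cite{SL} proved that $h(G)$ equals the value of the semidefinite program (SDP) of Feige and Kilian \cite{FK} and that Boppana's algorithm withstands monotone changes. Using \cite{HWX}, they deduced that it succeeds for $p=a\ln n/n$ and $q=b\ln n/n$ with constants satisfying $(\sqrt a-\sqrt b)^2>2$. They also gave a failure result for the subcritical phase of Coja-Oghlan \cite{CO}.

The benchmark for such results is due to Mossel, Neeman and Sly \cite{MNS}. For independent $X_p\sim\Bin(m,p)$ and $X_q\sim\Bin(m,q)$ let
\begin{equation}\label{eq:mu}
  \mu=m\cdot\Pr(X_p\le X_q).
\end{equation}
This is essentially the expected number of vertices in one part that lack a majority of neighbors in their own part. They showed, for arbitrary sequences $p$ and $q$, that some algorithm recovers the planted bisection w.h.p.\ if and only if $\mu\to0$. Their algorithm does not certify optimality.

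\paragraph*{Our Results.}
We show that $\mu$ also governs Boppana's algorithm, in both directions.

First, if $\mu\to0$, the algorithm finds and certifies the planted bisection w.h.p., also in the semirandom model (Theorem~\ref{thm:pos}). No other assumption on $p$ and $q$ is made. In particular, the boundary case $(\sqrt a-\sqrt b)^2=2$ is covered.

Second, if $\mu\to\infty$, then w.h.p.\ $h(G)<\bw(G)$ or $\bw(G)=0$ (Theorem~\ref{thm:neg}). This does not follow from the impossibility of recovery, since the algorithm could certify a minimum bisection that differs from the planted one. For constant $\mu$ it does so with positive probability. The theorem includes bounded degrees and the case $p=q$. Its only assumption is $n(1-q)\ge(2+\varepsilon)\ln n$, and the constant $2$ is best possible.

Third, suppose that $\mu$ converges to a positive constant and $np(1-q)/\ln n\to\infty$. We give closed formulas for the limiting probabilities of recovery and of certification (Theorem~\ref{thm:window}). They show that the relaxation costs exactly a factor $e$ in $\mu$.

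\paragraph*{Related Works.}
The threshold $(\sqrt a-\sqrt b)^2=2$ for exact recovery was found in \cite{ABH,MNS}. Hajek, Wu and Xu \cite{HWX} and Bandeira \cite{Ban} proved that the SDP is tight strictly above it. The strongest guarantee that we know of is by Fei and Chen \cite{FC}. In terms of $s=-n\ln(\sqrt{pq}+\sqrt{(1-p)(1-q)})$, they prove tightness, also in the semirandom model, when $s\ge\ln n+C\sqrt{\ln n}$. When the odds ratio of $p$ and $q$ is bounded, our condition $\mu\to0$ reads $s-\ln n+\frac12\ln\ln n\to\infty$, and it is necessary.

Guo, Fang and Lu \cite{GFL} recently found the tightness boundary of an SDP for logarithmically many communities. They use a Schur complement to measure how the rest of the graph lowers the margin of a weak vertex, and the same mechanism underlies our Proposition~\ref{prop:gap}. Their results concern the planted solution and exclude the critical cases.

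The failure result in \cite[Thm.~5.2]{SL} rests on Coja-Oghlan's description of the minimum bisections and does not locate a threshold. We borrow from \cite[Lemma~5.3, Thm.~5.6]{SL} the observation that tied vertices and isolated vertices obstruct tightness. One counting step for bounded degrees is in the spirit of Luczak and McDiarmid \cite{LM}.

\medskip
Section~\ref{sec:prelim} describes the algorithm and fixes notation. Sections~\ref{sec:pos}, \ref{sec:window} and \ref{sec:neg} treat the cases $\mu\to0$, constant $\mu$, and $\mu\to\infty$. Open problems follow in Section~\ref{sec:disc}. The longer proofs are collected in Section~\ref{sec:proofs}.

\section{Boppana's Algorithm and the Planted Model}\label{sec:prelim}

Let $G=(V,E)$ have adjacency matrix $A$, and let $J=\one\one^\top$. A vector is \emph{balanced} if its entries sum to zero. A \emph{bisection vector} is a balanced $y\in\{\pm1\}^n$. Its sides are $Y_+,Y_-$ and its width is $\cw(y)$. For a symmetric matrix $M$, let $\lambda(M)$ be the maximum of $x^\top Mx$ over balanced unit vectors $x$. Boppana's bound is
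\begin{equation}\label{eq:h}
  h(G)=\max_{d\in\mathbb R^n}\tfrac14\Big(2|E|+\sum\nolimits_i d_i-n\,\lambda(A+\diag(d))\Big).
\end{equation}
The maximum is attained and equals the value of the SDP of \cite{FK}; see \cite[Thm.~6.2, Cor.~6.4]{SL}. The algorithm computes a maximizer $d$ and splits a vector attaining $\lambda(A+\diag(d))$ at its median. It declares the result optimal if its width is $h(G)$.

For a bisection vector $y$ and $\alpha\in\mathbb R$ put
\[
  \kappa_u=y_u\big((Ay)_u+\alpha\big),\qquad S=S(y,\alpha)=\diag(\kappa)-A .
\]
Then $Sy=\alpha\one$, $S(-y,-\alpha)=S(y,\alpha)$, and
\begin{equation}\label{eq:form}
  x^\top Sx=\sum_{uv\in E\text{ uncut}}(x_u-x_v)^2-\sum_{uv\in E\text{ cut}}(x_u+x_v)^2+\alpha\sum_u y_ux_u^2 .
\end{equation}
We call $G$ \emph{tight at $y$} if, for some $\alpha$, this form is nonnegative on balanced vectors. We call it \emph{strictly tight at $y$} if, in addition, the form vanishes there only on multiples of $y$. The next two lemmas are essentially known \cite{SL,HWX}.

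\begin{lemma}\label{lem:cert}
(a) We have $h(G)=\bw(G)$ if and only if $G$ is tight at some $y$. In that case $G$ is tight exactly at its minimum bisections, with the same matrices $S$ for all of them.

(b) Monotone changes with respect to $y$ preserve tightness and strict tightness at $y$.

(c) If $G$ is strictly tight at $y$, then $yy^\top$ is the unique optimum of the SDP. Up to constant shifts, the maximizers $d$ in \eqref{eq:h} form a segment, and for each interior point of it Boppana's algorithm outputs and certifies $\pm y$.
\end{lemma}

At the endpoints of the segment the top eigenvalue can be multiple. The variant of the algorithm in \cite[Thm.~3.1]{SL} finds $\pm y$ there as well.

For any two bisection vectors $y,z$ and any $u\ne v$, direct computation gives
\begin{align}
  x^\top Sx&=\cw(z)-\cw(y)&&\text{for }x=(y-z)/2,\label{eq:diff}\\
  x^\top Sx&=\kappa_u+\kappa_v-A_{uu}-A_{vv}+2A_{uv}&&\text{for }x=e_u-e_v.\label{eq:pair}
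\end{align}

\begin{lemma}\label{lem:basic}
Let $G$ be tight at $y$ with matrix $S(y,\alpha)$.

(a) If $x$ is balanced and $x^\top Sx\le0$, then $Sx$ is a multiple of $\one$.

(b) We have $\kappa_u+\kappa_v\ge-2$ for all $u\neq v$, and $|\alpha|\le1+\|Ay\|_1/m$.

(c) If $\bw(G)>0$ and there are at least two isolated vertices, then $\alpha y_u>0$ for every isolated $u$. In particular, all isolated vertices lie on one side.
\end{lemma}

We turn to $\cG_n(p,q)$. Let $\sigma$ be the planted bisection vector, with sides $V_+,V_-$. The matrix $S$ does not depend on the diagonal of $A$, so we give $A$ independent $\Ber(p)$ diagonal entries. They do not count as edges. Put
\[
  N=A-\E A,\qquad F=A\sigma,\qquad D_u=\sigma_uF_u .
\]
Then $\E A=\frac{p+q}2J+\frac{p-q}2\sigma\sigma^\top$, and $D_u$ has the law of $X_p-X_q$. We use the parameters
\begin{gather*}
  \rho=p(1-q),\qquad \nu=n\rho,\qquad \Delta=m(p-q),\qquad \theta=\tfrac12\ln\tfrac{p(1-q)}{q(1-p)},\\
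  Z=\sqrt{pq}+\sqrt{(1-p)(1-q)},\qquad s=-n\ln Z,\qquad \ell=\nu/\Delta=1+\coth\theta .
\end{gather*}
These parameters and $\mu$ are invariant under $(p,q)\mapsto(1-q,1-p)$. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such constants. We have $\ell\asymp1+1/\theta$ and $\ell\geq 1/\theta$. Since
$2(1-Z)=(\sqrt p-\sqrt q)^2+(\sqrt{1-q}-\sqrt{1-p})^2\asymp(p-q)^2/\rho$,
\begin{equation}\label{eq:scales}
  s\asymp\Delta^2/\nu,\qquad \Delta\asymp\ell s,\qquad \nu\asymp\ell^2s\qquad\text{whenever }s\le2\ln n .
\end{equation}
(For $p=q$ only the first relation is used.) Distances between sign vectors are Hamming distances.

\begin{lemma}\label{lem:tails}
Let $p>q$.

(a) $\Pr(D_u\le x)\le e^{\theta x-s}$ for all $x$. In particular, $\mu\le me^{-s}$.

(b) If $s\le2\ln n$, then $ne^{-s}\le C\sqrt{1+s}\,\mu$.

(c) $m\Pr(D_u\le-j)\le e^{-\theta j}\mu$ for all integers $j\ge0$.

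(d) If $s\asymp\ln n$, $s\le 2\ln n$ and $\theta=O(1)$, then $m\Pr(D_u\le j)=(1+o(1))e^{\theta j}\mu$ for integers $j=O(\ell)$.

(e) The number of $u\in V_+$ (or $u\in V_-$) with $D_u\le x$ has variance at most twice its mean.
\end{lemma}

\begin{lemma}\label{lem:close}
Let $s\ge6$, $t\ge e^3ne^{-s}$ and $t\to\infty$. Then w.h.p.\ every minimum bisection is within distance $t$ of $\sigma$ or $-\sigma$.
\end{lemma}

\section{Bisections in the Semirandom Model}\label{sec:pos}

Near the threshold, tightness is decided by one number. Let $\hat y$ be a bisection that puts $m$ largest entries of $F$ on its positive side. Let the \emph{median gap} $\Gamma$ be the difference between the $m$-th and the $(m+1)$-th largest entry of $F$. Put $\tau=1/\sinh\theta\le\ell$.

\begin{proposition}\label{prop:gap}
Assume $1/\ln n\le\mu\le C$ and $\theta\le C\ln\ln n$, and fix $0<\gamma<1$. W.h.p.\ the following holds.

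(a) If $\Gamma\ge2\tau+\gamma\ell$, then $G$ is strictly tight at $\hat y$.

\noindent If moreover $\theta\to0$ and $\mu\ge c$, then w.h.p.\ the following holds as well.

(b) If $h(G)=\bw(G)$, then $\Gamma\ge2\tau-\gamma\ell$.

(c) If $\Gamma\ge\gamma\ell$, then $\pm\hat y$ are the only minimum bisections.
\end{proposition}

The usual argument asks that every $D_u$ exceed $\|N\|\asymp\ell\sqrt{\ln n}$. The proposition lowers this requirement to $O(\ell)$, which is the scale on which the tail of $D_u$ changes by a constant factor.

\begin{theorem}\label{thm:pos}
If $\mu\to0$, then w.h.p.\ $G\sim\cG_n(p,q)$ is strictly tight at $\sigma$, and so is every graph obtained from $G$ by monotone changes.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cert}(b) it suffices to treat $G$, and by coupling we may decrease $p$ and increase $q$. Now $\mu$ is continuous in $(p,q)$ and at least $m/2$ for $p=q$. So we may assume $\mu\ge1/\ln n$, with $\mu$ still tending to zero. Lemma~\ref{lem:tails} then gives $s=(1+o(1))\ln n$.

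Next we arrange $\theta\le C\ln\ln n$. Suppose $\theta\ge1$ and $p+q\le1$; the case $p+q>1$ is symmetric. By \eqref{eq:scales}, $np\asymp\ln n$. If $q<1/(n^2p)$, raise $q$ to this value. The new parameters satisfy $e^{-s}\le(\frac1n+\sqrt{1-p})^n\le e^2(1-p)^m$, while the old ones had $\mu\ge m(1-p)^m$. Hence $\mu$ grows by a factor of at most $e^2$, and now $e^{2\theta}=O(\ln^2n)$.

Passing to subsequences, we may assume that $\theta$ is bounded or tends to infinity. In the first case, Lemma~\ref{lem:tails}(d) shows that w.h.p.\ all $D_u\ge2\ell$, so $\Gamma\ge4\ell$. In the second case, w.h.p.\ all $D_u\ge1$, so $\Gamma\ge2$, while $\tau\to0$ and $\ell\to2$. In both cases $\hat y=\sigma$, and Proposition~\ref{prop:gap}(a) applies with $\gamma=1/2$.
\end{proof}

Together with the theorem of \cite{MNS} quoted after \eqref{eq:mu}, this gives:

\begin{corollary}
If some algorithm recovers the planted bisection of $\cG_n(p,q)$ w.h.p., then Boppana's algorithm and the SDP recover and certify it w.h.p., even in the semirandom model.
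\end{corollary}

\section{The Critical Window}\label{sec:window}

Let $I_j$ and $K_j$ denote the modified Bessel functions.

\begin{theorem}\label{thm:window}
Let $\mu\to\mu_0\in(0,\infty)$ and $np(1-q)/\ln n\to\infty$. Put $z=e\mu_0$ and $w=\mu_0/e$. Then
\begin{align*}
  \Pr(\pm\sigma\text{ are the only minimum bisections})&\to2\mu_0K_1(2\mu_0),\\
  \Pr(G\text{ is strictly tight at }\sigma)&\to2zK_1(2z),\\
  \Pr(h(G)=\bw(G))&\to2zK_1(2z)I_0(2w)+2wK_0(2z)I_1(2w).
\end{align*}
\end{theorem}

The second limit is smaller than both of the others. So with positive probability the planted bisection is optimal but cannot be certified, and with positive probability another bisection is certified.

\section{The Limitations of the Algorithm}\label{sec:neg}

\begin{theorem}\label{thm:neg}
Fix $\varepsilon>0$. If $\mu\to\infty$ and $n(1-q)\ge(2+\varepsilon)\ln n$, then w.h.p.\ $G\sim\cG_n(p,q)$ satisfies $h(G)<\bw(G)$ or $\bw(G)=0$.
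\end{theorem}

Both qualifications are needed. Taking $d_i=-\deg(i)$ in \eqref{eq:h} shows $h(G)\ge0$, so the bound is exact whenever $\bw(G)=0$. Next, let $1-p=n^{-3}$ and $n(1-q)=(2-\varepsilon)\ln n$ with $\varepsilon<2$. Then $\mu\ge mq^m\to\infty$. W.h.p.\ both parts are cliques, so $G$ arises by monotone changes from the complete graph, for which $S(\sigma,0)=-J$. Hence $h(G)=\bw(G)>0$ w.h.p.

The difficulty is that the minimum bisection depends on $G$ in an unknown way. Our main tool says that a certified bisection must be very stable. Put $\Lambda=\sqrt\nu+\Delta$.

\begin{lemma}\label{lem:growth}
There are absolute constants $c_1,C_1>0$ with the following property. Let $\theta\le1$ and $s\le2\ln n$, and let $k_0\le m$ satisfy $k_0\to\infty$, $\nu\ge C_1\ln(en/k_0)$ and $\nu k_0\ge C_1ne^{-s}$. Then w.h.p., whenever $G$ is tight at $y$ with matrix $S=S(y,\alpha)$:

(a) $|\alpha|\le C_1\Lambda$;

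(b) $x^\top Sx\ge c_1k\nu/\Lambda$ for all balanced $x\in\{0,\pm1\}^n$ with $k=|\supp x|\in[k_0,m]$;

(c) on every vertex set of even size in $[k_0,m]$, the average of $\kappa_u$ is at least $c_1\nu/\Lambda-1$.
\end{lemma}

We refute this stability in two ways. For a strong signal we compare $y$ with $\sigma$. For a weak signal we show that $y$ is nearly determined before the edges at a small set of vertices are revealed. Bounded degrees need a separate argument, based on switchings. The following three propositions assume the hypotheses of Theorem~\ref{thm:neg}.

\begin{proposition}\label{prop:strong}
There is a constant $s_0$ such that the conclusion of Theorem~\ref{thm:neg} holds if $s\ge s_0$.
\end{proposition}

\begin{proposition}\label{prop:weak}
For every $s_0$ there is $\nu_0$ such that w.h.p.\ $h(G)<\bw(G)$ if $s\le s_0$ and $\nu\ge\nu_0$.
\end{proposition}

\begin{proposition}\label{prop:sparse}
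For every $\nu_0$, the conclusion of Theorem~\ref{thm:neg} holds if $\nu\le\nu_0$.
\end{proposition}

Every subsequence of parameters has a further subsequence that falls under one of these propositions. This proves Theorem~\ref{thm:neg}.

\section{Discussion and Open Problems}\label{sec:disc}

For two planted parts, a certificate of optimality and robustness against a monotone adversary do not move the recovery threshold. Their cost is visible only inside the critical window.

Two cases are not settled here. We have not computed the limits in the window when $np(1-q)=O(\ln n)$; there the integrality of $\Gamma$ matters. And for $n(1-q)\le(2+o(1))\ln n$, the example after Theorem~\ref{thm:neg} shows that $\mu\to\infty$ need not force failure. We do not know the right criterion for these almost complete graphs.

\section{Proofs}\label{sec:proofs}

We use two standard tools throughout. The first is a change of measure. For $p>q$ let
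\[
  r=\frac{\sqrt{pq}}Z,\qquad \chi=\frac1{2\theta}\ln\frac{1-q}{1-p},\qquad \xi_{ij}=\sigma_i\sigma_j(A_{ij}-\chi).
\]
Both $r$ and $\chi$ lie in $[q,p]$, and $\sum_j\xi_{uj}=D_u$. Direct computation shows that
\begin{equation}\label{eq:tilt}
  \text{the law of $A_{ij}$ has density $Ze^{\theta\xi_{ij}}$ with respect to $\Ber(r)$.}
\end{equation}
Hence $\E e^{-\theta\xi_{ij}}=Z$ and $\E e^{-2\theta\xi_{ij}}=1$.

The second tool is Bernstein's inequality. Every Bernoulli law with mean in $[q,p]$ has variance at most $\rho$. So for fixed $x,x'\in\{0,\pm1\}^n$ with supports of sizes $i$ and $j$, and for $z>0$,
\begin{equation}\label{eq:bern}
  \Pr\big(|x^\top Nx'|>C(\sqrt{\rho ijz}+z)\big)\le2e^{-z}.
\end{equation}

\subsection*{Proof of Lemma~\ref{lem:cert}}
The objective in \eqref{eq:h} is invariant under constant shifts of $d$. So we may restrict to those $d$ for which $\lambda(A+\diag(d))=0$. Then $S=-A-\diag(d)$ is nonnegative on balanced vectors, and for every bisection $y$ the objective equals $\cw(y)-\frac14y^\top Sy$. It equals $\cw(y)$ if and only if $Sy=\alpha\one$ for some $\alpha$, that is, $S=S(y,\alpha)$. This gives (a). Part (b) is immediate from \eqref{eq:form}.

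For (c), the SDP maximizes $\tr(AX)$ over $X\succeq0$ with unit diagonal and $X\one=0$. For such $X$ we have $y^\top Ay-\operatorname{tr}(AX)=\operatorname{tr}(SX)\ge0$, with equality only for $X=yy^\top$. By the proof of (a), the maximizers $d$ correspond to those $\alpha$ for which the minimum of $x^\top S(y,\alpha)x$ over unit vectors $x\perp\one,y$ is nonnegative. This minimum is concave in $\alpha$ and positive somewhere. So these $\alpha$ form an interval, in whose interior the minimum is positive. There $\lambda(A+\diag(d))$ is attained only by multiples of $y$. \qed

\subsection*{Proof of Lemma~\ref{lem:basic}}
Part (a) holds because $S$ is nonnegative on $\one^\perp$. The first claim of (b) follows from \eqref{eq:pair}. Averaging it over the pairs in a side on which $\alpha y_u\le0$ gives the second.

For (c), an isolated vertex $u$ has $Se_u=\alpha y_ue_u$. If $\alpha=0$, then $x=\one-ne_u$ gives $x^\top Sx=\one^\top S\one=-4\bw(G)<0$, which is impossible. So $\alpha\ne0$. For isolated $u\ne v$, the vector $S(e_u-e_v)$ is then not a multiple of $\one$. By (a), $\alpha(y_u+y_v)=(e_u-e_v)^\top S(e_u-e_v)>0$. \qed

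\subsection*{Proof of Lemma~\ref{lem:tails}}
Let $\pi$ be the law of the difference of two independent $\Bin(m,r)$ variables. It is symmetric and unimodal, with variance $nr(1-r)\le\nu$. By \eqref{eq:tilt},
\[
  \Pr(D_u=j)=e^{\theta j-s}\pi(j).
\]
This gives (a), and unimodality gives (c).

By Chebyshev's inequality, $\pi([-2\sqrt\nu,0])\ge3/8$. By unimodality and \eqref{eq:scales},
$\pi([-1/\theta,0])\ge c\min\{1,\ell/\sqrt\nu\}\ge c/\sqrt{1+s}$. This gives (b).

In (d) the variance of $\pi$ is $\asymp\nu\to\infty$, and $\ell=o(\sqrt\nu)$. The local limit theorem gives $\pi(j)=(1+o(1))\pi(0)$ for $j=O(\ell)$, and $\pi(j)\le\pi(0)$ for all $j$. Summing the geometric series proves (d).

For (e), each entry of $A$ affects at most two of the indicators of $D_u\le x$. In the Hoeffding decomposition of their sum, each component therefore comes from at most two indicators. So the variance is at most twice the sum of their variances. \qed

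\subsection*{Proof of Lemma~\ref{lem:close}}
Let $y$ differ from $\sigma$ on a set $T$ of size $k=\beta n\le m$. Since $\sum_{i\in T}\sigma_i=0$, we have $\cw(y)-\cw(\sigma)=\sum_{i\in T,j\notin T}\xi_{ij}$. By \eqref{eq:tilt}, this is nonpositive with probability at most $Z^{k(n-k)}=e^{-sk(1-\beta)}$. There are at most $(e/\beta)^k$ such sets. The convex function $1-\ln\beta-s(1-\beta)$ is at most $-1$ at $\beta=e^{3-s}$ and at $\beta=1/2$. So the failure probability is at most $\sum_{k>t}e^{-k}\to0$. \qed

\subsection*{Proof of Proposition~\ref{prop:gap}}
By Lemma~\ref{lem:tails} and \eqref{eq:scales} we have $s=(1+o(1))\ln n$, $ne^{-s}=O(\sqrt{\ln n})$, $\Delta\asymp\ell\ln n$ and $\nu\asymp\ell^2\ln n$. Fix $\eta>0$ small in terms of $\gamma$, and put
\[
  t=(\ln n)^{2/3},\quad L=\ell(\ln n)^{3/4},\quad B=\{u:D_u\le L\},\quad B'=\{u:|D_u-\Delta|>\eta\Delta\}.
\]
Note that $\sqrt\nu+t=o(L)$, $L=o(\Delta)$, and $(\ln n)^{3/4}\le\theta L=o(\ln n)$.

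\emph{Step 1: estimates that hold w.h.p.}
We use \cite[Thm.~5]{HWX}. It states that a symmetric matrix with zero diagonal and independent $[0,1]$-valued entries of mean at most $p'$, where $c\ln n/n\le p'\le1-c$, is w.h.p.\ within $C\sqrt{np'}$ of its mean in spectral norm. Applied to the off-diagonal part of $A$ or of $J-A$, it gives $\|N\|\le C\sqrt\nu$.

By \eqref{eq:bern}, all $|D_u|$ and $|(N\one)_u|$ are at most $C\Delta$. By Lemma~\ref{lem:tails}(a), all $D_u\ge-L/4$. By Markov's inequality, at most $t/2$ vertices have $D_u\le0$. We claim that also
\begin{equation}\label{eq:est}
  \|N_{BB}\|_F\le n^{-1/3}\ell,\qquad \|N_{BB'}\|_F^2\le n^{-c}\nu,\qquad \|(N^2)_{BB}-\tau\Delta I\|\le\eta\nu .
\end{equation}

For a set $R$ of one or two vertices, let $\E_R$ refer to the model in which all entries in the rows of $R$ are $\Ber(r)$. By \eqref{eq:tilt} and $\theta L=o(\ln n)$, every $f\ge0$ satisfies
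\[
  \E[f;\,R\subseteq B]\le n^{-|R|+o(1)}\,\E_R f .
\]
Now $\E_RN_{uj}^2\le r(1-r)+(p-q)^2\le2\rho$ for $u\in R$. So $\E\|N_{BB}\|_F^2\le n^{o(1)}\rho$, and Markov's inequality gives the first bound. For $R=\{u\}$ and $j\ne u$, given $A_{uj}$, the event $j\in B'$ has probability at most $n^{-c}$ by Bernstein's inequality. This gives the second bound.

For the third bound, take $R=\{u\}$. Then $(N^2)_{uu}$ is a sum of independent variables in $[0,1]$, with mean
$nr(1-r)+O(n(p-q)^2)=\tau\Delta+o(\nu)$, because $nr(1-r)=\tau\Delta/Z^2$. It deviates from this mean by $\eta\nu/3$ with probability at most $e^{-c\nu}\le n^{-c}$. So w.h.p.\ no $u\in B$ has such a deviation. For $R=\{u,v\}$ we have $\E_R(N^2)_{uv}^2\le C(n\rho^2+n^2(p-q)^4)\le C\nu^2/n$. So the off-diagonal part of $(N^2)_{BB}$ has Frobenius norm $o(\nu)$ w.h.p. This proves \eqref{eq:est}.

\emph{Step 2: near bisections.}
Call $y$ \emph{near} if it differs from $\sigma$ on a set $T\subseteq B$ with $|T|\le t$. For such $y$, by \eqref{eq:est},
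\begin{equation}\label{eq:near}
  |(Ay)_u-F_u|\le2t\ \text{ for all }u,\qquad (Ay)_u=F_u+o(\ell)\ \text{ for }u\in B .
\end{equation}
The bisection $\hat y$ is near. Indeed, for $u\in T\cap V_-$ and $v\in T\cap V_+$ we have $F_u\ge F_v$, that is, $D_u+D_v\le0$. So both values are at most $L/4$, and at least half of the vertices of $T$ have $D_u\le0$.

Every minimum bisection $y$ is near, up to sign. By Lemma~\ref{lem:close}, $|T|\le t$. By \eqref{eq:diff} and \eqref{eq:pair},
\begin{equation}\label{eq:swap}
  (Ay)_u-(Ay)_v\ge-2\qquad\text{for }u\in Y_+,\ v\in Y_- .
\end{equation}
Hence $D_u+D_v\le4t+2$ for $u\in T\cap V_-$ and $v\in T\cap V_+$, and so $T\subseteq B$.

\emph{Step 3: part (a).}
The median gap has lower end at most $L/4$ and upper end at least $-L/4$. So there is $\alpha$ with $|\alpha|\le L/2$ and $\hat y_u(F_u+\alpha)\ge\tau+\gamma\ell/2$ for all $u$. By \eqref{eq:near}, the matrix $S(\hat y,\alpha)$ has $\kappa_u\ge\tau+\gamma\ell/3$ on $B$, $\kappa_u\ge L/3$ outside $B$, and $\kappa_u\ge(1-2\eta)\Delta$ outside $B'$.

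Let $M=\diag(\kappa)-N$, and let $x_B$ be the restriction of a vector $x$ to $B$. Using $\|N\|=o(L)$ and completing squares,
\begin{align*}
  x^\top Mx&\ge(\tau+\tfrac{\gamma\ell}4)\|x_B\|^2+\sum_{j\notin B}\big((1-\eta)\kappa_jx_j^2-2x_j(Nx_B)_j\big)\\
  &\ge(\tau+\tfrac{\gamma\ell}4)\|x_B\|^2-\frac1{1-\eta}\sum_{j\notin B}\frac{(Nx_B)_j^2}{\kappa_j}.
\end{align*}
By \eqref{eq:est}, the last sum is at most
\[
  \Big(\frac{\tau\Delta+\eta\nu}{(1-2\eta)\Delta}+\frac{3n^{-c}\nu}L\Big)\|x_B\|^2=(\tau+O(\eta\ell))\|x_B\|^2 .
\]
Hence $M$ is positive definite; for $x_B=0$ use the first line. The forms $M$ and $S$ agree on $\{\one,\sigma\}^\perp$. This space is a complement of $\hat y$ in $\one^\perp$, and $S\hat y=\alpha\one$. So $G$ is strictly tight at $\hat y$.

\emph{Step 4: parts (b) and (c).}
Now $\tau\sim\ell\sim1/\theta\to\infty$. By Lemma~\ref{lem:tails}(d,e), w.h.p.\ $B$ contains at least two vertices of each planted part. It then contains two vertices of each side of a near minimum bisection $y$. Let $\gap(y)=\min_{Y_+}F-\max_{Y_-}F$. Both extrema are attained in $B$, say at $u$ and $v$.

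By \eqref{eq:near} and \eqref{eq:swap}, $\gap(y)\ge-o(\ell)$. Any $y\ne\hat y$ has $\gap(y)\le-\Gamma$. This proves (c).

Suppose $G$ is tight at $y$. Apply Lemma~\ref{lem:basic}(b) to two vertices of $B$ in a side where $\alpha y_j\le 0$. This gives $|\alpha|\le2L$. So $|\kappa_j|\le C\Delta$ for all $j$, and $\kappa_j\le(1+2\eta)\Delta$ outside $B'$. Put
\[
  x_0=e_u-e_v,\qquad w=Nx_0,\qquad x=x_0+w/\Delta,\qquad M=\diag(\kappa)-N .
\]
By \eqref{eq:est}, $\|w\|^2=2\tau\Delta+O(\eta\nu)$ and $\sum_j\kappa_jw_j^2\le(1+2\eta)\Delta\|w\|^2+o(\Delta\nu)$. The terms $x_0^\top Nx_0$, $x_0^\top\diag(\kappa)w/\Delta$ and $w^\top Nw/\Delta^2$ are $o(\ell)$. Therefore
\[
  x^\top Mx=\kappa_u+\kappa_v-\frac{2\|w\|^2}\Delta+\frac{\sum_j\kappa_jw_j^2}{\Delta^2}+o(\ell)\le\gap(y)-2\tau+O(\eta\ell).
\]
Both $\|x\|$ and $\one^\top x$ are $O(1)$. So projecting $x$ onto $\one^\perp$ changes $x^\top Mx$ by $O(\Delta/\sqrt n)=o(\ell)$. On balanced vectors, $M-S=\frac{p-q}2\sigma\sigma^\top$ is nonnegative, so the projected value is nonnegative. Thus $\gap(y)\ge2\tau-\gamma\ell>0$. This forces $y=\hat y$ and $\Gamma=\gap(y)$, which proves (b). \qed

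\subsection*{Proof of Theorem~\ref{thm:window}}
Here $s\sim\ln n$, so \eqref{eq:scales} gives $\theta\to0$. Hence $\theta\tau\to1$ and $\theta\ell\to1$. By Lemma~\ref{lem:tails}(d), $m\Pr(\theta D_u\le x)\to\mu_0e^x$ for every real $x$.

For any fixed $k$ vertices, giving each its own independent copy of the entries they share makes their values $D_u$ independent. It changes each value by at most $k=o(1/\theta)$. So all factorial moments converge. The point sets $\{\theta F_u:u\in V_+\}$ and $\{\theta F_u:u\in V_-\}$ therefore converge to independent Poisson processes $\Pi_+$ and $\Pi_-$, with intensities $\mu_0e^x\,dx$ and $\mu_0e^{-x}\,dx$. The convergence holds on left half-lines for $\Pi_+$ and on right half-lines for $\Pi_-$.

In the limit, the median gap is the unique gap of $\Pi_+\cup\Pi_-$ with as many points of $\Pi_+$ below it as points of $\Pi_-$ above it. Its length has no atoms. By Proposition~\ref{prop:gap} with $\gamma\to0$, the three probabilities converge to those of the following events:
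\[
  \min\Pi_+>\max\Pi_-,\qquad \min\Pi_+>\max\Pi_-+2,\qquad \text{the median gap is longer than }2 .
\]
The variables $\mu_0e^{\min\Pi_+}$ and $\mu_0e^{-\max\Pi_-}$ are independent standard exponentials. Their product exceeds $a^2$ with probability $\int_0^\infty e^{-x-a^2/x}dx=2aK_1(2a)$. Taking $a=\mu_0$ and $a=z$ gives the first two limits.

For the third, apply the Mecke formula to the lower end of the gap, located at $x-1$. The interval $(x-1,x+1]$ must be empty. The numbers $n_+$ of points of $\Pi_+$ below it and $n_-$ of points of $\Pi_-$ above it are Poisson with means $we^x$ and $we^{-x}$. A lower end in $\Pi_+$ has intensity $we^x$ and requires $n_-=n_++1$. A lower end in $\Pi_-$ has intensity $ze^{-x}$ and requires $n_-=n_+$. The total is
\[
  \int_{-\infty}^\infty e^{-2z\cosh x}\Big(\sum_{k\ge0}\frac{w^{2k+2}}{k!\,(k+1)!}+ze^{-x}\sum_{k\ge0}\frac{w^{2k}}{k!^2}\Big)dx
  =2wK_0(2z)I_1(2w)+2zK_1(2z)I_0(2w).\qed
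\]

\subsection*{Proof of Lemma~\ref{lem:growth}}
Since $\theta\le1$, all entries of $A$ have variance $\asymp\rho$. For $k\in[k_0,m]$ put $k'=\min\{n,\nu k\}$.

\emph{Step 1.} We show that w.h.p.\ for every $x$ as in (b) there is a balanced $w\in\{0,\pm1\}^n$, supported outside $\supp x$, with
\begin{equation}\label{eq:w}
  |\supp w|\le k',\qquad w^\top Ax\ge c\sqrt{k'\nu k}.
\end{equation}
For fixed $x$, the at least $m$ integers $(Ax)_j$ with $j\notin\supp x$ are independent. Let $\gamma>0$ be a small absolute constant.

Suppose $\rho k\ge\gamma^{-2}$, so that $k'=n$. By the Berry--Esseen theorem, $(Ax)_j$ lies in a given interval of length $\gamma\sqrt{\rho k}$ with probability at most $C\gamma$. So some such interval contains $n/4$ of the values with probability at most $(2n+1)2^n(C\gamma)^{n/4}\le4^{-n}$. This survives a union bound over all $x$. Take $w=1$ at the $\lfloor n/8\rfloor$ largest values and $w=-1$ at the $\lfloor n/8\rfloor$ smallest. At least $n/4$ values lie between the two groups, so the groups are $\gamma\sqrt{\rho k}$ apart, and \eqref{eq:w} holds.

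Suppose $\rho k<\gamma^{-2}$, so that $k'\asymp\nu k$. Since $Ax=-(J-A)x$, we may assume $p+q\le1$. Then $p\asymp q\asymp\rho$. Each of the events $(Ax)_j=1$ and $(Ax)_j=-1$ has probability at least $\frac k2q(1-p)^k\ge c\rho k$. Except with probability $2e^{-c\nu k}$, each occurs for at least $c\nu k$ indices $j$, and this yields $w$. There are at most $(2en/k)^k$ vectors $x$, so the union bound succeeds when $C_1$ is large.

\emph{Step 2.} Take $C_1\ge e^6$. Then $\ln(en/k')\le1+s$. W.h.p.\ every minimum bisection is within distance $\min\{n,\nu k_0\}\le k'$ of $\pm\sigma$. This is trivial if $\nu k_0\ge n$ and follows from Lemma~\ref{lem:close} otherwise. There are at most $e^{Ck'(1+s)}$ such bisections $y$, and at most as many vectors $w\in\{0,\pm1\}^n$ with support of size at most $k'$. Also $\sqrt{\nu(1+s)}+1+s\le C\Lambda$ by \eqref{eq:scales}. So \eqref{eq:bern} and a union bound give, w.h.p.\ for all these $k$, $y$ and $w$,
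\[
  |w^\top Ny|+|w^\top Nw|\le Ck'\Lambda .
\]
The matrix $\E A$ contributes at most $k'\Delta$ to $|w^\top Ay|$, and at most $k'\Delta$ to $|w^\top Aw|$ when $w$ is balanced. Hence $\sum_{j\in\supp w}|(Ay)_j|\le Ck'\Lambda$. The same argument with $n$ in place of $k'$ gives $\|Ay\|_1\le Cn\Lambda$, and (a) follows from Lemma~\ref{lem:basic}(b). Consequently $w^\top Sw\le Ck'\Lambda$ for the vector $w$ of Step~1.

\emph{Step 3.} The supports of $w$ and $x$ are disjoint, so $w^\top Sx=-w^\top Ax$. The Cauchy--Schwarz inequality for $S$ on $\one^\perp$ gives $(w^\top Ax)^2\le(w^\top Sw)(x^\top Sx)$. With \eqref{eq:w} this proves (b).

For (c), let $x$ be a uniformly random balanced sign vector on the given set $R$. Then $\E x_ux_v=-1/(|R|-1)$ for $u\ne v$, so $\E x^\top Sx\le\sum_{u\in R}\kappa_u+|R|$. Now apply (b). \qed

\subsection*{Proof of Proposition~\ref{prop:strong}}
Let $\delta>0$ be a small absolute constant, and let $s_0$ be large in terms of $\delta$. Since $\mu\to\infty$, we have $s\le\ln n$. Put
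\[
  g=\lfloor\delta/\theta\rfloor,\qquad t=e^3ne^{-s},\qquad W=\{u:D_u\le0\}.
\]
By Lemma~\ref{lem:close}, it suffices to consider minimum bisections $y$ that differ from $\sigma$ on a set $T$ with $|T|\le t$. Call $u\in W\cup T$ \emph{disturbed} if $|(Ay)_u-F_u|>g$.

\emph{Step 1: w.h.p., for every such $y$, fewer than $k=\lceil\delta\mu/10\rceil$ vertices are disturbed.}
We have $F_u-(Ay)_u=2\sigma_u\sum_{j\in T}\xi_{uj}$. So if $Q$ is a set of $k$ disturbed vertices, there are signs $\varsigma_u$ with
\[
  \Sigma_1:=\sum_{u\in Q}\varsigma_u\sum_{j\in T}\xi_{uj}\ge\frac{k(g+1)}2,\qquad
  \Sigma_2:=\sum_{i\in T,\,j\notin T}\xi_{ij}+\sum_{u\in Q\setminus T}D_u\le0 .
\]
Put $\zeta=2s^{3/4}/(g+1)$. For fixed $T$, $Q$ and signs, this event has probability at most $e^{-ks^{3/4}}\E e^{\zeta\Sigma_1-\theta\Sigma_2}$. The expectation factorizes over the entries of $A$. Let $R=T\cup Q$, so that $|R|\le2t$.

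A pair with exactly one end in $R$ has coefficient $0$ in $\Sigma_1$ and $1$ in $\Sigma_2$. It contributes the factor $Z$. Together these pairs contribute $e^{-s|R|(1-|R|/n)}\le e^{(1-s)|R|}$.

An entry inside $R$ has a coefficient $i\in\{0,1,2\}$ in $\Sigma_2$, and $\E e^{-i\theta\xi}\le1$. Tilting its law by $e^{-i\theta\xi}$ gives a Bernoulli law with mean $p$, $r$ or $q$. At most $kt$ of these entries occur in $\Sigma_1$, with coefficients of absolute value at most $2$. So the entries inside $R$ contribute at most
\[
  \exp\big(kt\,(2\zeta(p-q)+4\rho\zeta^2e^{2\zeta})\big)\le\exp\big(C\delta^{-2}ks^{5/2}e^{4s^{3/4}-s}\big)\le e^k .
\]
Here we used $g+1\ge\max\{1,c\delta\ell\}$ and \eqref{eq:scales}.

Given $R$, there are at most $5^{|R|}$ choices of $T$, $Q$ and the signs. The total probability is thus at most
\[
  e^{k-ks^{3/4}}\sum_j\binom nj(5e^{1-s})^j\le\exp\big(k-ks^{3/4}+5e\,ne^{-s}\big)\le e^{-k}\to0,
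\]
because $ne^{-s}\le C\sqrt s\,k/\delta$ by Lemma~\ref{lem:tails}(b).

\emph{Step 2: both sides of $y$ contain many weak vertices.}
By Lemma~\ref{lem:tails}(c,e), w.h.p.\ $|W\cap V_+|=(1+o(1))\mu$, and at most $(e^{-\delta}+o(1))\mu$ vertices of $V_-$ have $F_u>g$. The side $Y_+$ contains $(W\cap V_+)\setminus T$ and $T\cap V_-$. Since $|T\cap V_+|=|T\cap V_-|$, it contains at least $(1-e^{-\delta}-o(1))\mu$ vertices of $W\cup T$ with $F_u\le g$. The same argument applies to $Y_-$.

Discarding the disturbed vertices, we get sets $R_+\subseteq Y_+$ and $R_-\subseteq Y_-$ of size $\lceil\delta\mu/2\rceil$ with
\[
  (Ay)_u\le2g\ \text{ on }R_+,\qquad (Ay)_v\ge-2g\ \text{ on }R_- .
\]
From now on suppose that $G$ is tight at $y$.

\emph{Step 3: the case $\theta\le\delta$.}
Here $g\ge1$. Lemma~\ref{lem:growth} applies with $k_0=\delta\mu$. Indeed, by Lemma~\ref{lem:tails}(b) and \eqref{eq:scales} we have $\ln(en/k_0)\le2s$, $\nu\ge cs/\delta^2$ and $\nu k_0\ge c\sqrt s\,ne^{-s}$. The average of $\kappa_u$ over $R_+\cup R_-$ is at most $2g$, since $\alpha$ cancels. So
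\[
  3\delta/\theta\ge2g+1\ge c_1\nu/\Lambda\ge c/\theta
\]
with an absolute constant $c$. This is false for small $\delta$.

\emph{Step 4: the case $\theta>\delta$.}
Here $g=0$ and $\nu=O(\ln n)$. Call $u,v$ \emph{twins} if $A_{ju}=A_{jv}$ for all $j\ne u,v$. W.h.p.\ every pair $u,v$ satisfies this equation for at least one $j$, because $G$ or its complement has maximum degree $O(\ln n)$. So by Lemma~\ref{lem:basic}(a), the vertices $u,v$ are twins whenever the expression \eqref{eq:pair} is nonpositive.

Suppose first that $p+q\le1$, so $p=O(\ln n/n)$. By \eqref{eq:pair}, any nonadjacent $u\in R_+$ and $v\in R_-$ are twins. W.h.p.\ $G$ contains no $K_{2,3}$. Hence, of any two vertices of $R_+$, one has at least $j=|R_-|/2-1\to\infty$ nonadjacent twins in $R_-$. If it is isolated, so are these twins, and $\bw(G)=0$ by Lemma~\ref{lem:basic}(c). Otherwise, as there is no $K_{2,3}$, these twins are leaves attached to one vertex. We show that w.h.p.\ this does not happen. If $np\le\ln n$, then $\mu\ge m(1-p)^m\ge n^{1/2-o(1)}$, so $j$ exceeds the maximum degree. If $np>\ln n$, the expected number of vertices with three leaves is at most $n(np)^3(1-p)^{3(m-4)}\to0$.

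Suppose now that $p+q>1$, so $1-q=O(\ln n/n)$. By \eqref{eq:tilt}, the expected number of vertices with $F_u=A_{uu}=0$ is at most $ne^{-s}(1-q)=o(\mu)$. Choose $u\in R_+$ and $v\in R_-$ not of this kind. Since they are undisturbed and $g=0$, we have $(Ay)_u-A_{uu}\le-1$ and $-(Ay)_v-A_{vv}\le-1$. By \eqref{eq:pair} they are twins. But a given pair consists of twins with probability at most $e^{-(1-o(1))n(1-q)}\le n^{-2-\varepsilon+o(1)}$. So w.h.p.\ there are no twins. \qed

\subsection*{Proof of Proposition~\ref{prop:weak}}
Constants may now depend on $s_0$. Choose $\delta>0$ small, put $\beta=\delta^{3/2}$, and then choose $\nu_0$ large. By \eqref{eq:scales}, $\Delta\le C\sqrt\nu$, and hence $\theta\le1$. Lemma~\ref{lem:growth} applies with $k_0=\beta n$, and $c_1\nu/\Lambda\ge\gamma\sqrt\nu$ for some $\gamma>0$ independent of $\delta$.

Fix a set $U$ of $\lfloor\delta n\rfloor$ vertices. Let $H=V\setminus U$ and $\tilde A=A-\frac{p+q}2J$. Call $A$ \emph{good} if the conclusions of Lemma~\ref{lem:growth} hold and, for all $x,x'\in\{0,\pm1\}^n$ with $\supp x'\subseteq U$,
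\begin{align}
  |x^\top\tilde Ax'|&<\gamma\sqrt\nu\,|\supp x|&&\text{if }|\supp x|\ge\beta n,\label{eq:g1}\\
  |x^\top\tilde Ax'|&\le C\sqrt{\delta\nu}\,|U|&&\text{if }\supp x\subseteq U.\label{eq:g2}
\end{align}
W.h.p.\ $A$ is good. For \eqref{eq:g1}, let $k=|\supp x|$. There are at most $e^{Ck/\sqrt\delta}$ pairs $(x,x')$, so \eqref{eq:bern} bounds the left side by $Ck(\delta^{1/4}\sqrt\nu+\delta^{-1/2})+\delta k\Delta$. For \eqref{eq:g2}, use \eqref{eq:bern} with $z=C\delta n$.

\emph{Step 1: a short list of candidates.}
Condition on $A_{HH}$. Let $\mathcal Y$ be the set of restrictions $y_H$, taken over all good completions $A$ and all $y$ at which the completion is tight.

Let $z,z'\in\mathcal Y$ have the same sum and distance $k\le m$. We may assume that $z'$ cuts at most as many edges inside $H$ as $z$ does. Take $(A,y)$ witnessing $z$, and let $y'$ equal $z'$ on $H$ and $y$ on $U$. Then $y'$ is a bisection. By \eqref{eq:diff}, the balanced vector $x=(y-y')/2$ satisfies
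\[
  x^\top Sx=\cw(y')-\cw(y)\le x^\top Ay_U=x^\top\tilde Ay_U .
\]
By Lemma~\ref{lem:growth}(b) and \eqref{eq:g1}, this forces $k<\beta n$.

So two members of $\mathcal Y$ with the same sum either have distance less than $\beta n$ or have negative inner product. At most $n+1$ vectors can have pairwise negative inner products. Hence
\[
  |\mathcal Y|\le(n+1)^2\sum_{i\le\beta n}\binom ni\le e^{C\beta\ln(1/\beta)n}.
\]

\emph{Step 2: revealing the remaining edges.}
Suppose $A$ is good and tight at $y$. By Lemma~\ref{lem:growth}(c), all but $\beta n+2$ vertices have $|(\tilde Ay)_u+\alpha|>\gamma\sqrt\nu/2$. By \eqref{eq:g2}, all but $C\sqrt\delta|U|$ vertices of $U$ have $|(\tilde Ay_U)_u|\le\gamma\sqrt\nu/8$. Let $\alpha'$ be an integer nearest to $\alpha$ and let $z=y_H\in\mathcal Y$. Then
\begin{equation}\label{eq:avoid}
  |(\tilde A_{UH}z)_u+\alpha'|\le\gamma\sqrt\nu/4\quad\text{for at most $C\sqrt\delta|U|$ vertices }u\in U .
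\end{equation}
For fixed $z$ and fixed $|\alpha'|\le C\sqrt\nu$, the variables $(\tilde A_{UH}z)_u$ are independent of each other and of $A_{HH}$. They have mean $O(\sqrt\nu)$ and variance $\asymp\nu$. By the Berry--Esseen theorem, each satisfies the inequality in \eqref{eq:avoid} with probability at least a constant $c>0$ independent of $\delta$. For small $\delta$, the event \eqref{eq:avoid} thus has probability at most $e^{-c\delta n}$. Since $\beta\ln(1/\beta)=o(\delta)$ as $\delta\to0$, a union bound over $z\in\mathcal Y$ and $\alpha'$ completes the proof. \qed

\subsection*{Proof of Proposition~\ref{prop:sparse}}
Constants may now depend on $\nu_0$, and we set the diagonal of $A$ to zero. The hypotheses give $np\le C$. If $np\le1/2$, then w.h.p.\ more than half of the vertices are isolated, and $\bw(G)=0$. So let $1/2\le np\le C$. By standard first and second moment estimates, w.h.p.\ $|E|\le Cn$, all degrees are at most $\ln n$, and each planted part contains $cn$ isolated vertices.

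A \emph{pendant path} consists of a leaf, its neighbor of degree two, and the other neighbor of the latter, called the \emph{anchor}.

\emph{Step 1.} There are $c,\eta>0$ such that w.h.p.\ the following holds. Every connected set $Y$ of $m$ vertices, with at most $\eta n$ edges leaving it, contains $cn$ pendant paths that are disjoint except for their anchors.

To see this, fix a set $U$ with $\lfloor n/20\rfloor$ vertices in each planted part. Consider the pendant paths that lie within one planted part and have exactly their anchor outside $U$. By the second moment method, w.h.p.\ each part has at least $c'n$ of them. Reveal everything except the identities of their anchors. The anchors are then independent and uniform in $V_+\setminus U$ or $V_-\setminus U$.

Let $G_0$ be $G$ without the non-anchor vertices of these paths. The trace of $Y$ on $G_0$ is a component of $G_0$ after at most $\eta n$ edges are deleted. So there are at most $e^{C\eta\ln(1/\eta)n}$ possible traces. Each contains at least $n/5$ vertices of $V_+\setminus U$ or of $V_-\setminus U$. It therefore receives at least $c'n/5$ anchors, except with probability $e^{-c''n}$. For small $\eta$ the union bound succeeds. All but $\eta n$ of these paths lie inside $Y$, which proves the claim.

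\emph{Step 2: consequences of tightness.}
Let $\mathcal B$ be the set of graphs with all the properties above and with $h(G)=\bw(G)\ge1$. We must show $\Pr(\mathcal B)\to0$.

Let $G\in\mathcal B$ and $b=\bw(G)$. By Lemma~\ref{lem:basic}(c), we can \emph{orient} every minimum bisection $y$ so that all isolated vertices lie in $Y_+$. Then $0<\alpha\le C$ by Lemma~\ref{lem:basic}(b,c).

The set $Y_-$ is connected. Otherwise, some nonzero balanced vector supported on $Y_-$ would be constant on its components, and would make \eqref{eq:form} negative. So if $b\le\eta n$, then $Y_-$ contains $cn$ pendant paths. Take two of them. Give the leaf and the middle vertex the values $3,2$ on the first and $-3,-2$ on the second. Then \eqref{eq:form} equals $2(5-13\alpha)$, so $\alpha\le5/13$.

\emph{Step 3: widths $b\le n^{1/4}$.}
Let $\mathcal E_b$ be the event that no bisection of width at most $b$ has isolated vertices on both sides. This event is preserved by adding edges. A graph $G\in\mathcal B$ of bisection width $b$ lies in $\mathcal E_b$. Deleting the edge at any of the $cn$ leaves in $Y_-$ takes it out of $\mathcal E_b$.

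For a pair $e$ with edge probability $p_e$, the probability that $e$ is present and pivotal for $\mathcal E_b$ equals $\operatorname{Cov}(1_{\mathcal E_b},A_e)/(1-p_e)$, and these covariances are nonnegative. Hence
\[
  cn\Pr(G\in\mathcal B,\ \bw(G)=b)\le2\operatorname{Cov}(1_{\mathcal E_b},|E|)\le C\sqrt n .
\]
The sum of these probabilities over $b\le n^{1/4}$ is $O(n^{-1/4})$.

\emph{Step 4: widths $b>n^{1/4}$.}
Put $a=1$ if $b\le\eta n$, and let $a$ be a sufficiently large constant otherwise. By Step~2, $a\ge\alpha(2+\alpha)+c$ in both cases. A \emph{spider} of an oriented bisection is a vertex $v\in Y_+$ of degree $2a$ that has $a$ neighbors in $Y_-$ and $a$ neighbors $v_1,\dots,v_a\in Y_+$ of degree two.

No oriented minimum bisection of $G\in\mathcal B$ has a spider. Indeed, the vector with $x_v=1$ and $x_{v_i}=1/(2+\alpha)$ has $x^\top Sx\le\alpha-a/(2+\alpha)\le-c$. Balancing it by equal values on the isolated vertices adds only $O(1/n)$.

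We now create a spider by a switching. Fix an oriented minimum bisection $y$ of $G$. Choose $a$ disjoint cut edges $u_iw_i$ whose ends $u_i\in Y_+$ lie in a common planted part. Choose isolated vertices $v,v_1,\dots,v_a$ in that part. Form $G'$ by replacing each edge $u_iw_i$ with the path $u_iv_ivw_i$. There are at least $cb^an^{a+1}$ choices, and $\Pr(G')\ge p^{2a}\Pr(G)$. So the sum of $\Pr(G')$ over all switchings of $G$ is at least
\[
  cb^an^{1-a}\Pr(G)\ge cn^{1/4}\Pr(G).
\]

Replacing edges by edge-disjoint paths cannot decrease the width of any bisection, and here it preserves the width of $y$. Therefore $\bw(G')=b$, and every minimum bisection of $G'$ is a minimum bisection of $G$. Also $y$ is a minimum bisection of $G'$, with a spider at $v$.

Suppose that $G'$ arises from both $G_1,G_2\in\mathcal B$, with centers $v^{(1)},v^{(2)}$ and bisections $y_1,y_2$. Then $y_2$ is a minimum bisection of $G'$, and hence of $G_1$. It is oriented for $G_1$, because $G'$ still has isolated vertices. If the two centers had distance at least $4$ in $G'$, the spider at $v^{(2)}$ would be present in $G_1$, which is impossible. So there are only $O(\ln^3n)$ possible centers, and each determines the switching up to $O(1)$ choices. Double counting gives
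\[
  cn^{1/4}\Pr(G\in\mathcal B,\ \bw(G)>n^{1/4})\le C\ln^3n .
\]
Together with Step~3, this shows $\Pr(\mathcal B)\to0$. \qed

\end{document}
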